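\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[ML-degree of circular Gaussian graphical models]{The maximum likelihood degree of circular Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian graphical model, maximum likelihood degree, circular-arc graph, nearby cycles, Lagrangian relation}

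\begin{abstract}
We give a combinatorial formula for the maximum likelihood degree of the Gaussian graphical model of every proper circular-arc graph. The formula of Drton, Sturmfels and Sullivant for the cycle is a special case. For the $k$-th power of the $n$-cycle we obtain a linear recurrence in $n$, the asymptotics $(n/4k)^k\,2^{kn}/k!$, and a closed form when $k=2$. The proof uses nearby cycles on a space of periodic chains of Lagrangian relations.
\end{abstract}

\maketitle

\section{Introduction}

The maximum likelihood estimate in a Gaussian graphical model is an algebraic function of the data. Its degree is called the maximum likelihood degree (ML-degree). A basic problem of algebraic statistics is to read this number from the graph.

Let $G$ be a graph on $n$ vertices, and let $L(G)$ be the space of complex symmetric $n\times n$ matrices whose off-diagonal entries vanish outside the edges of $G$. The \emph{Gaussian graphical model} of $G$ consists of the normal distributions whose concentration matrix $K$ lies in $L(G)$. For a sample covariance matrix $S$, one estimates $K$ by maximizing $\log\det K-\tr(SK)$.

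\begin{Definition}
The ML-degree $\mld(G)$ is the number of complex critical points of this function on $L(G)$ for general $S$. Equivalently, it is the degree of the gradient map $\PP(L(G))\dashrightarrow\PP(L(G)^*)$ of the determinant.
\end{Definition}

The ML-degree equals one exactly for chordal graphs \cite{SU,ADMV}, and it is multiplicative under gluing along cliques \cite{SU}. Uhler computed it for $K_{2,m}$ \cite{Uh}, and Metya for all graphs that become chordal after adding one edge \cite{Me}. For the cycle $C_n$, Dinu, Micha{\l}ek and Vodi\v{c}ka used complete quadrics to find the degree of the variety $L(C_n)^{-1}$ \cite{DMV}, which bounds the ML-degree from above. The exact value
\begin{equation}\label{cycle}
\mld(C_n)=(n-3)2^{n-2}+1
\end{equation}
was conjectured by Drton, Sturmfels and Sullivant \cite[Section 7.4]{DSS} and proved by Dinu and Vodi\v{c}ka \cite{DV}. Their proof rests on the list, found in \cite{ADMV}, of all critical points for $S=\mathrm{Id}$.

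We treat all models in which the variables lie on a circle and interact with their nearest neighbours. The range of the interaction is arbitrary and may vary along the circle.

\begin{Definition}
A \emph{shape} is a non-decreasing function $h:\ZZ\to\ZZ$ with
\[h(i)\ge i,\qquad h(i+n)=h(i)+n,\qquad h(h(i))<i+n.\]
Its \emph{cells} are the pairs $(i,j)$ with $i<j\le h(i)$, taken modulo $(n,n)$. They are the edges of a graph $G_h$ on $\ZZ/n$. A cell $(i,j)$ is a \emph{corner} if $j=h(i)>h(i-1)$.
\end{Definition}

The graphs $G_h$ are exactly the \emph{proper circular-arc graphs}, that is, the intersection graphs of arcs of a circle none of which contains another \cite{DHH}. Every shape other than the identity has a corner, and removing a corner leaves a shape.

\begin{Example}
For $n>2k$, the shape $h(i)=i+k$ gives the $k$-th power $C_n^k$ of the cycle. Then $L(C_n^k)$ is the space of cyclic band matrices, the pattern that describes reciprocal processes of order $k$ \cite{CFPP}. Replacing the vertices of any $G_h$ by cliques, which corresponds to vector-valued variables, again gives a graph of this class.
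\end{Example}

To state the formula we need one operation. A \emph{marked permutation} is a bijection $w:\ZZ\to\ZZ$ with $w(j+n)=w(j)+n$, in which every \emph{string} $j\to w(j)$ is marked as \emph{regular} or \emph{singular}. The marks, and all changes made below, are $n$-periodic.

\begin{Definition}\label{def:J}
Let $(i,j)$ be a corner of a shape $h$. We define a linear operator $J$ on formal sums of marked permutations. Let $\alpha=(a\to i)$ and $\beta=(j\to e)$ be the strings of $\sigma$ that end at $i$ and start at $j$.
\begin{itemize}
\item[(J1)] Suppose $a\equiv j \pmod n$. If $\beta$ is singular, then $J\sigma=0$. Otherwise $J\sigma$ is obtained by replacing $\beta$ with the regular string $j\to i$.
\item[(J2)] Suppose $a\not\equiv j\pmod n$. Let $\sigma'$ be obtained by replacing $\alpha,\beta$ with the regular string $j\to i$ and the string $a\to e$. The latter is singular when exactly one of $\alpha,\beta$ is singular. Then $J\sigma=\sigma'$, with the following exception.
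\item[(J3)] If in (J2) both $\alpha,\beta$ are singular and $a\le h(e-n)$, then $J\sigma=\sigma'-\sigma''$. Here $\sigma''$ is $\sigma'$ with $a\to e$ \emph{shortened} to the regular string $a\to e-n$.
\end{itemize}
\end{Definition}

Let $\sigma_0$ be the sum of all $2^n$ markings of the identity. Let $\rho$ be the linear functional that is $1$ on marked permutations without singular strings and $0$ on the others.

\begin{Theorem}\label{main}
Let $G_h$ be a proper circular-arc graph with $m$ edges. Build $h$ from the identity by adding one corner at a time, in any order, and let $J_1,\dots,J_m$ be the corresponding operators. Then
\[\mld(G_h)=\rho\big((J_m-1)\cdots(J_2-1)(J_1-1)\,\sigma_0\big).\]
\end{Theorem}

The right-hand side is a signed sum, but it can be evaluated and estimated.

\begin{Theorem}\label{powers}
Fix $k\ge1$.
\begin{itemize}
\item[(a)] If $h(i)\le i+k$ for all $i$, then $\mld(G_h)$ can be computed with $O(n)$ arithmetic operations. The series $\sum_{n>2k}\mld(C_n^k)z^n$ is a rational function.
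\item[(b)] As $n\to\infty$,
\[\mld(C_n^k)\sim\frac1{k!}\Big(\frac n{4k}\Big)^k2^{kn}.\]
\item[(c)] Let $u_n=(2+\sqrt2)^n+(2-\sqrt2)^n$. For $n\ge5$,
\[\mld(C_n^2)=(n^2-17n+88)\,2^{2n-7}+\frac{n-6}{8}\,u_n-\frac n4\,u_{n-1}+(n-3)\,2^{n-4}+1.\]
The first values are $1,\,21,\,241,\,2073,\,15057$.
\end{itemize}
\end{Theorem}

We do not solve the likelihood equations. We write the ML-degree as an Euler characteristic, following Dimca and Papadima \cite{DP}, and degenerate one matrix entry at a time. The pictures that result are cylindrical pipe dreams. Pipe dream formulas for Chern--Schwartz--MacPherson classes are known in Schubert calculus, see Knutson and Zinn-Justin \cite{KZ}. On a cylinder the paths can close up or wind around, and rules (J1) and (J3) account for this.

In Section~\ref{nearby} we show how the Euler characteristic changes when an entry is removed. In Section~\ref{chains} we attach a chain of Lagrangian relations and a marked permutation to every matrix in $L(G_h)$. Section~\ref{geometry} is the core of the article. There we show that $L(G_h)$ is transverse to the orbits in the space of chains, and we use this to identify $J$ with a nearby cycle operator. We prove Theorem~\ref{main} in Section~\ref{proof1} and Theorem~\ref{powers} in Section~\ref{proof2}, where we also recover \eqref{cycle}.

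\section{Nearby cycles}\label{nearby}

For a constructible function $f$ on a smooth complex variety, we write $\chi(Z,f)$ for its integral over $Z$ with respect to the Euler characteristic. Let $b$ be a holomorphic function vanishing at a point $P$. The \emph{nearby cycle function} is
\[\psi_bf(P)=\chi(B\cap\{b=\eta\},f),\]
where $B$ is a small ball around $P$ and $\eta\ne0$ is much smaller than its radius. We use the following standard properties, see \cite{Sch,Ve}.
\begin{itemize}
\item[(N1)] The function $\psi_bf$ is constructible and does not change when $b$ is multiplied by a unit. Its formation commutes with pullback along submersions.
\item[(N2)] On $X_1\times X_2$, let $b$ depend only on the first factor, and let $f$ be a finite sum of products $f_1(P_1)f_2(P_2)$. Then $\psi_bf(P_1,P_2)$ can be computed on $X_1\times\{P_2\}$.
\item[(N3)] If a circle acts holomorphically near $P$, fixing $P$ and preserving $b$ and $f$, then $\psi_bf(P)$ can be computed on the fixed locus.
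\end{itemize}
Property (N2) holds because the integral of $f_2$ over a small ball is its value at the centre. Property (N3) holds because the non-trivial orbits have Euler characteristic zero.

Let $L$ be a vector space, and let $f$ be a constructible function on $L$ that is invariant under scaling. For a general affine hyperplane $H\subset L$, which is empty if $L=0$, put
\[\mu_L(f)=(-1)^{\dim L}\big(f(0)-\chi(H,f)\big).\]

\begin{Lemma}\label{lemma:DP}
If $U\subset L(G)$ is the set of invertible matrices, then $\mld(G)=\mu_{L(G)}(1_U)$.
\end{Lemma}
\begin{proof}
By \cite[Theorem 1]{DP}, the gradient map of a non-constant form on $\PP^N$ has degree $(-1)^N$ times the Euler characteristic of the complement of its zero set and a general hyperplane. Here this complement is $U\cap H$, and $N=\dim L(G)-1$.
\end{proof}

\begin{Lemma}\label{lemma:peel}
Let $L=L'\oplus\CC$, and let $b$ be the last coordinate. Then
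\[\mu_L(f)=\mu_{L'}\big(\psi_bf-f|_{L'}\big).\]
\end{Lemma}
\begin{proof}
Consider the function $f(y,\tau b)$ of $([y:b],\tau)\in\PP(L)\times\CC$, and let $F$ be its nearby cycle function at $\tau=0$. In the chart $b=1$ we see that $F(y,b)=\psi_bf(y)$ for $b\neq0$. The value $F(y,0)$ is the integral of $f$ over a thin tube around a small ball in $\PP(L')$, so $F(y,0)=f(y,0)$.

For $\tau\ne0$ our function differs from $f$ by a linear change of coordinates. Chern--Schwartz--MacPherson classes commute with specialization \cite{Ve}, so $f$ and $F$ have the same class in $H_*(\PP(L))$. This class determines the integrals over $\PP(L)$ and over a general hyperplane \cite[Proposition 2.6]{Al}. Hence $\chi(H,f)=\chi(H,F)$.

Projection identifies $H$ with $L'$, and $H\cap\{b=0\}$ with a general affine hyperplane $H'\subset L'$. Put $g=\psi_bf-f|_{L'}$. Since $\psi_bf$ is invariant under scaling,
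\[\chi(H,F)=\chi(L',\psi_bf)-\chi(H',g)=\psi_bf(0)-\chi(H',g).\]
Thus $f(0)-\chi(H,f)=-\big(g(0)-\chi(H',g)\big)$.
\end{proof}

\section{Chains of Lagrangian relations}\label{chains}

Throughout, \emph{periodic} means invariant under translation by $n$. Periodic objects are counted once per period.

\subsection{The strings of a symplectic chain}

Fix a discrete periodic subset of $\RR$. We call its points \emph{events}, and the intervals between consecutive events \emph{gaps}. The gaps before and after an event $s$ are denoted by $s-$ and $s+$. A \emph{chain} consists of finite-dimensional spaces $V_t$, one for each gap, and linear relations $R_s\subset V_{s-}\oplus V_{s+}$, one for each event, all depending periodically on $t$ and $s$. A \emph{trajectory} is a sequence of vectors $v_t\in V_t$ with $(v_{s-},v_{s+})\in R_s$.

Put $\CC$ on finitely many consecutive gaps, connected by identities, and put $0$ elsewhere. At each of the two ends take the relation to be $\CC$ or $0$, and call that end \emph{closed} or \emph{open}, respectively. The direct sum of all translates of this object is a chain, called a \emph{bar}.

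A chain is a representation of a quiver of type $\tilde A$. By the classification of these representations \cite{DF}, see also \cite{BD}, it is a direct sum of bars and of a chain all of whose relations are isomorphisms. The summands are unique up to isomorphism. The composition of these isomorphisms over one period is the \emph{monodromy}.

A chain is \emph{symplectic} if each $V_t$ has a symplectic form $\omega$, each $R_s$ is Lagrangian for $(-\omega)\oplus\omega$, and each event is of one of three kinds:
\begin{itemize}
\item a \emph{birth}: $\dim V_{s+}=\dim V_{s-}+2$ and $R_s$ injects into $V_{s+}$;
\item a \emph{death}: $\dim V_{s-}=\dim V_{s+}+2$ and $R_s$ injects into $V_{s-}$;
\item \emph{neutral}: $R_s$ is an isomorphism.
\end{itemize}
At a birth, the vectors of $V_{s+}$ related to $0$ form a line $\ell$, and $R_s$ projects onto $V_{s-}$ and onto $\ell^\perp$. So no bar ends there and exactly two start, one with a closed end and one with an open end. The mirror statement holds at a death.

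The dual $I^\vee$ of a bar $I$ is formed by the dual spaces and the annihilators of the relations. It has the same support as $I$, with closed and open ends interchanged.

\begin{Lemma}\label{lemma:split}
Every symplectic chain is an orthogonal direct sum
\[P_0\oplus\bigoplus_\gamma\big(I_\gamma\oplus I_\gamma^\vee\big).\]
Here $P_0$ has only neutral events, $I_\gamma$ is a bar closed on the left, and $I_\gamma,I_\gamma^\vee$ are isotropic and dual to each other under $\omega$.
\end{Lemma}
\begin{proof}
The argument is standard, cf.~\cite{QSS}. Since the relations are Lagrangian, the adjoint of an endomorphism of the chain is again an endomorphism. Let $\epsilon$ be a projection onto a bar $I$. Then $\epsilon^*$ projects onto a summand isomorphic to $I^\vee\not\cong I$. Modulo its radical, the endomorphism algebra is a product of matrix algebras, and $\epsilon,\epsilon^*$ are rank one idempotents in different factors. Hence the generalized eigenspaces of $\epsilon-\epsilon^*$ for $1$ and $-1$ are isomorphic to $I$ and $I^\vee$, and the only other possible eigenvalue is $0$. As $\epsilon-\epsilon^*$ is skew-adjoint, these two eigenspaces are isotropic, dual to each other, and orthogonal to the generalized kernel. We continue by induction with this kernel.
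\end{proof}

The supports $\gamma$ match the births with the deaths. We call them the \emph{strings} of the chain. A string is \emph{singular} if $I_\gamma$ is closed at both ends, and \emph{regular} otherwise. The set of marked strings is the \emph{type} of the chain. A bar has a non-zero periodic trajectory only if both its ends are closed. So, if $M$ is the monodromy,
\begin{equation}\label{corank}
\dim\{\text{periodic trajectories}\}=\#\{\text{singular strings}\}+\dim\ker(M-1).
\end{equation}

\subsection{The chain of a periodic matrix}

Consider a locally finite periodic family of compact intervals in $\RR$, called \emph{arcs}, whose endpoints are distinct events. An arc is born at its left endpoint and dies at its right endpoint. Let $L$ be the space of periodic symmetric matrices $K=(K_{uv})$, indexed by arcs, with $K_{uv}=0$ when $u\cap v=\emptyset$.

To $K\in L$ we attach a symplectic chain $P(K)$. The space $V_t$ has Darboux coordinates $x_u,p_u$, where $u$ runs over the arcs containing $t$.
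\begin{itemize}
\item At the birth of $u$, the old coordinates are unchanged, $p_u=0$, and $x_u$ is arbitrary.
\item At the death of $u$, we apply the symplectic shear
\[p_u\mapsto p_u+\sum_vK_{uv}x_v,\qquad p_v\mapsto p_v+K_{uv}x_u\quad(v\ne u),\]
then require $p_u=0$ and forget $x_u$.
\item At any other event the relation is the identity.
\end{itemize}
Along a trajectory, $p_v$ is the sum of $K_{uv}x_u$ over the arcs $u$ that have already died. So the condition at the death of $u$ reads $(Kx)_u=0$, and trajectories are the same as solutions of $Kx=0$.

\begin{Lemma}\label{lemma:read}
Let $\gamma$ be the string of $P(K)$ starting at the birth of $u$. Consider the vectors $x$ with $x_u\ne0$ and $x_v=0$ for all $v$ born before $u$.

The string $\gamma$ is singular if and only if $Kx=0$ for some such $x$ of finite support. In this case its end is the minimum, over these solutions $x$, of the last death in the support of $x$. Otherwise its end is the maximum, over all the vectors $x$, of the first death in the support of $Kx$.
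\end{Lemma}
\begin{proof}
Such vectors describe the partial trajectories that vanish before the birth of $u$ and are non-zero just after it. The trajectory of $x$ is defined up to the first death in the support of $Kx$. In the decomposition into bars, it has a non-zero component in $I_\gamma$, and all other components may be chosen to be zero. At the end of $\gamma$ this component can be continued by zero if $\gamma$ is singular, and cannot be continued if $\gamma$ is regular.
\end{proof}

For a shape $h$ we take the arcs
\[\Big[\,j,\ h(j)+\frac1{h(j)-j+2}\,\Big],\qquad j\in\ZZ,\]
with their endpoints as the only events. Births and deaths both occur in the order of $j$, so no arc contains another. The birth of $j$ precedes the death of $i$ exactly when $j\le h(i)$. Therefore $L=L(G_h)$, and the periodic trajectories of $P(K)$ form the kernel of the $n\times n$ matrix $K$. The type of $P(K)$ is a marked permutation.

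For a function $\varphi$ on marked permutations, define
\[f_\varphi(P)=\begin{cases}\varphi(\text{type of }P)&\text{if $1$ is not an eigenvalue of the monodromy,}\\0&\text{otherwise.}\end{cases}\]
This is a constructible function of $P$. We write $f_\varphi(K)=f_\varphi(P(K))$. By Lemma~\ref{lemma:read} and \eqref{corank}, the number $f_\varphi(K)$ is invariant under scaling $K$, and it is the same for all shapes whose cells contain the off-diagonal support of $K$. Moreover, $f_\rho=1_U$.

\section{Geometry of the space of chains}\label{geometry}

This section is devoted to the following statement.

\begin{Proposition}\label{prop:J}
Let $(i,j)$ be a corner of $h$ with operator $J$, and let $h'$ be $h$ with this corner removed. Let $b=K_{ij}$. Then $\psi_bf_\varphi=f_{\varphi\circ J}$ on $L(G_{h'})$, for every $\varphi$.
\end{Proposition}

A matrix has few symmetries, whereas its chain has a one-dimensional torus of automorphisms for every string. We therefore move the computation to a space of chains.

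\subsection{Transversality}

Fix a family of arcs. Let $X$ be the space of all symplectic chains on the spaces $V_t$ of $P(K)$. It is open in a product of Lagrangian Grassmannians, and the group $\mathcal G=\prod_t\Sp(V_t)$ acts on it.

We also need a weighted version. Assign integer weights to the arcs, periodically. Let $T=\CC^*$ scale $x_u$ with the weight of $u$, and $p_u$ with the opposite weight. A superscript $T$ denotes fixed points. Thus $K\in L^T$ if $K_{uv}=0$ whenever the weights of $u,v$ do not add up to zero.

\begin{Lemma}\label{lemma:smooth}
If no arc is contained in another arc of the same weight, then the map
\[\mathcal G^T\times L^T\to X^T,\qquad(g,K)\mapsto gP(K),\]
is a submersion.
\end{Lemma}
\begin{proof}
It suffices to work at $g=1$. A covector on $X^T$ that kills the image of the differential extends to a $T$-invariant covector $r$ on $X$, which kills all directions coming from $\mathcal G$ and from $L$. We show that $r=0$.

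The tangent space of the Lagrangian Grassmannian at $R_s$ is $S^2R_s^*$, so $r=(r_s)$ with $r_s\in S^2R_s$. An element of $\mathfrak{sp}(V_t)=S^2V_t^*$ acts through its pullbacks to the two adjacent relations, with opposite signs. Hence the two tensors $r_s$ adjacent to a gap $t$ have the same image $q_t\in S^2V_t$. We view $q_t$ as a bilinear form on the coordinates $x_u,p_u$.

The number $q_t(x_u,x_v)$ is constant for $t\subset u\cap v$. Varying $K_{uv}$ changes the relation at the earlier of the two deaths by a non-zero multiple of the quadratic form $x_ux_v$. So $q_t(x_u,x_v)=0$.

At each event, $p_v$ changes by a combination of $x$-coordinates. Therefore $q_t(x_u,p_v)$ is also constant on $u\cap v$. On the relation at the birth of $v$ we have $p_v=0$. On the relation at its death, $p_v$ is a combination of $x$-coordinates. So $q_t(x_u,p_v)=0$ if $u$ contains an endpoint of $v$. Otherwise $u\subsetneq v$. Then the weights of $u,v$ differ, and $q_t(x_u,p_v)=0$ by $T$-invariance.

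It follows that $q_t(p_u,p_v)$ is constant on $u\cap v$, and it vanishes just after the later birth. Thus all $q_t$ vanish. Every $R_s$ injects into an adjacent $V_t$, so $r=0$.
\end{proof}

\subsection{Reduction to one or two strings}

Take the arcs of $h$. Since $(i,j)$ is a corner, the birth $s$ of $j$ and the death $s'$ of $i$ are consecutive events. Let $t_0$ be the gap between them. For a chain in $X$, let $\ell,\ell'\subset V_{t_0}$ be the lines of vectors related to $0$ across $s$ and across $s'$. Choosing generators locally, put
\[b=\omega(\ell,\ell').\]
The divisor of $b$ is $\mathcal G$-invariant, and on the chains $P(K)$ the function $b$ equals $K_{ij}$ up to a unit. By (N1) and Lemma~\ref{lemma:smooth}, with all weights zero, we may compute $\psi_bf_\varphi$ on $X$. Where $b\ne0$, a generator of $\ell$ cannot be continued across $s'$, so the chain has the regular string $j\to i$.

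Fix $K\in L(G_{h'})$, decompose $P=P(K)$ as in Lemma~\ref{lemma:split}, and let $\sigma$ be its type. Let $\alpha=(a\to i)$ and $\beta=(j\to e)$ be as in Definition~\ref{def:J}. The type may be computed with the shape $h'$, so $j\le h'(e)$ and hence $e\ne i$. Thus $\alpha$ starts before $s$, and $\beta$ ends after $s'$. Let $I'$ be the one of $I_\alpha,I_\alpha^\vee$ that is open on the right. Then $\ell$ lies in $I_\beta$, and $\ell'$ lies in the dual of $I'$.

Define a summand $Y$ of $P$ as follows. If $a\not\equiv j$, put $Y=I'\oplus I_\beta$. If $a\equiv j$ and $\beta$ is regular, put $Y=I'=I_\beta$. If $a\equiv j$ and $\beta$ is singular, put $Y=0$. Let $\CC^*$ act on $Y$ with weight $1$, and on the bars $I_\gamma$ of the strings other than $\alpha,\beta$ with distinct weights $2,3,\dots$. Let it act on the duals with the opposite weights, and trivially on what remains. This is a subgroup of $\mathcal G$ that fixes $P$. It preserves $b$, if we normalize the generators of $\ell,\ell'$ by homogeneous linear forms.

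Near $P$ the fixed locus is a product, with one factor for each weight $d\ge0$. For $d=0$ the factor consists of the symplectic chains on the spaces of weight $0$. For $d>0$ it consists of arbitrary chains on the spaces of weight $d$, because the relations in weight $-d$ are their annihilators. Types and monodromies add over the factors, and $b$ depends on one factor only. By (N3) and (N2), we may vary only this factor. It has weight $0$ if $Y=0$, and weight $1$ otherwise.

If $Y\ne0$ and the monodromy of $P_0$ has the eigenvalue $1$, then both sides in Proposition~\ref{prop:J} vanish at $K$. We exclude this case from now on.

\subsection{Closing a string}

\begin{Lemma}\label{lemma:J1}
Let $a\equiv j\pmod n$. Then $\psi_bf_\varphi(P)=\varphi(J\sigma)$.
\end{Lemma}
\begin{proof}
In the varying factor, the only birth and death are $s$ and $s'$. So, where $b\ne0$, its only string is the regular string $j\to i$.

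Let $\beta$ be regular. Then $Y\oplus Y^\vee$ has no non-zero periodic trajectory, and neither do nearby chains. Hence $f_\varphi=\varphi(J\sigma)$ where $b\neq0$. Moving $\ell$ out of the domain of $R_{s'}$ shows that $db\ne0$. So the nearby fibre of $b$ is contractible, and the claim follows.

Let $\beta$ be singular. The varying factor is now centred at $P_0\oplus I_\beta\oplus I_\beta^\vee$. Let $N\neq0$ be the space of periodic trajectories of this chain. Periodic trajectories form the intersection of two Lagrangians in $\bigoplus_s(V_{s-}\oplus V_{s+})$, namely the sum of all relations and the sum of the diagonals of the spaces $V_t$. Taking a Schur complement, we get a holomorphic map $\Theta$ from a neighbourhood of the centre to $S^2N^*$. It vanishes at the centre, and $\ker\Theta$ is isomorphic to the space of periodic trajectories. Its differential restricts quadratic forms on the relations to $N$. Where $b\ne0$, the function $f_\varphi$ is a constant multiple of the indicator function of $\{\det\Theta\ne0\}$.

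We claim that $(\Theta,b)$ is a submersion. Vary only the relation $R_s\cong\ell^\perp$ at the birth of $j$, by $\delta\in S^2R_s^*$. Then $d\Theta=\delta|_N$ and $db=\delta(\ell,\ell')$, up to non-zero constants. Since $\alpha$ covers the gap $s-$, the space $N$ injects into $V_{s-}$. So $N$ is a subspace of $R_s$ that does not contain $\ell$. Hence the product $\ell\cdot\ell'$ does not lie in $S^2N$, which proves the claim. By (N1), $\psi_bf_\varphi(P)$ is a multiple of the value of the indicator function at $\Theta=0$, which is zero.
\end{proof}

\subsection{Joining two strings}

\begin{Lemma}\label{lemma:J2}
Let $a\not\equiv j\pmod n$, and let at most one of $\alpha,\beta$ be singular. Then $\psi_bf_\varphi(P)=\varphi(\sigma')$.
\end{Lemma}
\begin{proof}
For any chain, $\sum\dim R_s-\sum\dim V_t$ is the number of bars with two closed ends minus the number of bars with two open ends. This quantity is constant near $Y$. So if $Y\oplus Y^\vee$ has a singular string, then every nearby chain in our factor has one. By \eqref{corank} and semicontinuity, $1$ is not an eigenvalue of the monodromy of any nearby chain. The same is clear if there is no singular string. Thus, near $Y$, the function $f_\varphi$ depends only on the type.

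Let $\tilde Y$ be the non-periodic chain formed by the copy of $I'$ supported on $\alpha$ and the copy of $I_\beta$ supported on $\beta$. Then $Y_t=\bigoplus_d\tilde Y_{t+dn}$. Let $\lambda\in\CC^*$ act on the $d$-th summand by $\lambda^d$. The actions on $Y_t$ and $Y_{t+n}$ differ by a scalar that is independent of $t$, so we obtain an action on periodic chains. It fixes $Y$ and preserves types and $b$. By (N3), we may restrict to chains on the spaces $\tilde Y_t$.

The non-zero spaces $\tilde Y_t$ are lines, except for the plane $\tilde Y_{t_0}$. The relations between two lines remain isomorphisms near $\tilde Y$. The domain of $R_{s'}$ is a line $D\subset\tilde Y_{t_0}$, and $b$ is a reduced equation of the smooth divisor $\{\ell=D\}$. Where $b\ne0$, the decomposition $\tilde Y_{t_0}=\ell\oplus D$ splits the chain into two bars. One gives the regular string $j\to i$. The other has the left end of $I'$ and the right end of $I_\beta$. The left end of $I'$ is closed when $\alpha$ is regular, and the right end of $I_\beta$ is closed when $\beta$ is singular. So the string $a\to e$ is singular exactly when one of $\alpha,\beta$ is, and the type is $\sigma'$.
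\end{proof}

\begin{Lemma}\label{lemma:J3}
Let $a\not\equiv j\pmod n$, and let $\alpha,\beta$ both be singular. Then $\psi_bf_\varphi(P)=\varphi(J\sigma)$.
\end{Lemma}
\begin{proof}
Regard the translates of $\alpha$ and $\beta$ as a new family of arcs, with weights $-1$ and $1$, respectively. Then $Y\oplus Y^\vee$ is the chain of the zero matrix for this family, and our factor is the corresponding space $X^T$. Arcs of the same weight are translates of each other, so Lemma~\ref{lemma:smooth} applies. Hence we may compute at the origin of $L^T$.

The coordinates on $L^T$ are $c_d=K_{\alpha,\beta-dn}$ for $0\le d\le d_{\max}$, where $d_{\max}$ is the largest $d$ such that $\beta-dn$ meets $\alpha$. In particular, $d_{\max}\ge1$ if and only if $a\le h(e-n)$. We have $b=c_0$ up to a unit. By homogeneity,
\[\psi_bf_\varphi(P)=\chi(\{c_0=1\},f_\varphi).\]
Let $c_0=1$, and let $c_d$ be the last non-zero coordinate. In Lemma~\ref{lemma:read} the coordinate vectors are optimal, and the strings are the regular strings $j\to i$ and $a\to e-dn$. A non-zero periodic trajectory exists exactly when $c_0+\dots+c_d=0$. The set
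\[\{(c_1,\dots,c_d):\ c_d\ne0,\ 1+c_1+\dots+c_d\ne0\}\]
has Euler characteristic $1$ for $d=0$ and $-1$ for $d=1$. For $d\ge2$, forgetting $c_1$ has fibres $\CC^*$, so the Euler characteristic is $0$. This gives (J2) and (J3).
\end{proof}

Lemmas~\ref{lemma:J1}, \ref{lemma:J2} and \ref{lemma:J3} prove Proposition~\ref{prop:J}.

\section{Proof of Theorem~\ref{main}}\label{proof1}

Let $L_0\subset L_1\subset\dots\subset L_m=L(G_h)$ be the spaces of the successive shapes. By Lemma~\ref{lemma:DP}, we have $\mld(G_h)=\mu_{L_m}(f_\rho)$. By Lemma~\ref{lemma:peel} and Proposition~\ref{prop:J},
\[\mu_{L_r}(f_\varphi)=\mu_{L_{r-1}}\big(f_{\varphi\circ(J_r-1)}\big)\]
for all $r$ and $\varphi$. Hence $\mld(G_h)=\mu_{L_0}(f_\varphi)$ for $\varphi=\rho\circ(J_m-1)\cdots(J_1-1)$.

The space $L_0$ consists of the diagonal matrices. The chain of a diagonal matrix is a sum of bars. Its type is the identity, and $j\to j$ is singular exactly when $K_{jj}=0$. By Lemma~\ref{lemma:peel}, the indicator function of the diagonal matrices with a prescribed set of $d$ zeros has $\mu_{L_0}=(-1)^d$. So $\mld(G_h)$ is the sum of $(-1)^d\varphi(\sigma)$ over the markings $\sigma$ of the identity, where $d$ is the number of singular strings. Every $J_r$ preserves the parity of this number. Therefore $\varphi(\sigma)=0$ for odd $d$, and the sum equals $\varphi(\sigma_0)$.\qed

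\section{Proof of Theorem~\ref{powers}}\label{proof2}

\subsection{The transfer matrix}\label{transfer}

We first add the cells with $1\le i<j\le n$, and then the \emph{seam cells}, those with $i\le n<j$. In both stages we proceed column by column, moving upwards in each column.

\begin{proof}[Proof of Theorem~\ref{powers}(a)]
We sum over the mark of $j\to j$ when column $j$ is reached. After column $j\le n$, the strings starting in $[1,j]$ end in $[1,j]$. Call such a string \emph{active} if it starts in the window $[1,k]$ or ends in the window $(j-k,j]$. The other strings never change again, so we discard the terms in which one of them is singular.

For the at most $2k$ active strings we record their marks, and the positions within the windows of those endpoints that lie there. We also record which inequalities $a\le h(e)$ hold between their starts $a$ and their ends $e$. The number of possible records is bounded in terms of $k$. The next column transforms the records by a matrix that depends only on the height of the column and on whether its index is at most $k$.

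The record after column $n$ determines the effect of the seam cells. Indeed, translating both ends of a string into $[1,n]$ turns the condition in (J3) into $a+dn\le h'(e)$, where $h'$ is the current shape and $d\in\ZZ$. This holds for $d<0$ and fails for $d>1$. For $d=0$ it is equivalent to $a\le h(e)$. For $d=1$ it can hold only when $a$ and $e$ lie in the windows.

Thus $\mld(G_h)$ is computed by $n$ matrices of bounded size and a final functional. For $C_n^k$, all matrices after the first $k$ are equal, and the functional does not depend on $n$.
\end{proof}

\subsection{Curves on the cylinder}

From now on $h(i)=i+k$. Cells with $j-i=k$ are \emph{outer}, and the others are \emph{inner}. When we expand the product in Theorem~\ref{main}, each cell is either \emph{joined}, with factor $J$, or \emph{skipped}, with factor $-1$.

Draw the string $j\to j$ as a path that descends column $j$ to the \emph{diagonal position} $(j,j)$ and then runs to the right along row $j$. In a skipped cell two paths cross. In a joined cell we reconnect them, from the left to the bottom and from the top to the right. Apart from shortenings, the paths of this picture are the strings.

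Fix the choices in the inner cells, and join all outer cells. Ignore the regular strings $j\to i$ created in the outer cells. The remaining paths close up, modulo $(n,n)$, into \emph{curves}. They run in $k$ lanes, where lane $d$ zigzags between the diagonals $j-i=d-1$ and $j-i=d$. A skipped inner cell on diagonal $d$ interchanges the lanes $d$ and $d+1$. So the curves correspond to the cycles of a permutation $\pi\in S_k$, and the skipped inner cells contribute the sign $\sgn\pi$. Skipping an outer cell \emph{cuts} the curve that passes through it. Strings on different curves do not interact, so
\begin{equation}\label{curves}
\mld(C_n^k)=2^n\sum_{\text{inner choices}}\sgn\pi\prod_{\text{curves }\Gamma}W(\Gamma).
\end{equation}
Here $W(\Gamma)$ is the signed sum over the cuts and shortenings on $\Gamma$, averaged over the marks of its diagonal positions. A term survives if all the resulting strings are regular. If there is no cut, the same is required of the string that closes up in (J1).

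We think of the marks as independent fair coins. A string through a diagonal position is regular with probability $\frac12$, and every other string is regular. A \emph{run} is a maximal sequence of consecutive outer cells of $\Gamma$ with no diagonal position between them. The signs of the non-empty sets of cuts in a run add up to $-1$. Hence a run with diagonal positions on both sides contributes the factor $1-\frac12=\frac12$ to the sum over the cuts of a string.

Let $W_0(\Gamma)$ be the contribution of the terms without shortenings. If $\Gamma$ has diagonal positions and $r\ge1$ runs, then
\begin{equation}\label{W0}
W_0(\Gamma)=\frac12+\sum_{d=1}^r\binom rd\Big(-\frac12\Big)^d=2^{-r}-\frac12.
\end{equation}
In the remaining cases $W_0(\Gamma)\in\{0,\frac12,1\}$.

\begin{Lemma}\label{lemma:once}
Let $\Gamma$ go once around the cylinder, and let $c$ be the cell in which it closes up when it is not cut. Let $N$ be the number of outer cells $p\ne c$ of $\Gamma$ such that both parts of $\Gamma$ between $p$ and $c$ contain a diagonal position. Then $W(\Gamma)=W_0(\Gamma)+N/4$.
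\end{Lemma}
\begin{proof}
Suppose that a join on $\Gamma$ produces a string $\gamma=(a\to e)$ with $a\le h'(e-n)$, where $h'$ is the current shape. Then the first cell of $\gamma$, which is the top of column $a$, lies weakly above and to the left of the last cell $(e-n,h'(e-n))$ of the translate $\gamma-n$. On the other hand, $\gamma-n$ precedes $\gamma$ on the lift of $\Gamma$, which moves only right and down. So the two cells coincide. This is possible only in an outer cell $p$ that has already been added and is the only cut of $\Gamma$. The join is then the one at $c$. The cut and the shortening contribute two minus signs. The two joined strings are both singular with probability $\frac14$ if each contains a diagonal position, and with probability $0$ otherwise.
\end{proof}

\begin{Example}
For $k=1$ there is one curve, with $r=n$ and $N=n-1$. Thus
\[\mld(C_n)=2^n\Big(2^{-n}-\frac12+\frac{n-1}4\Big)=(n-3)2^{n-2}+1.\]
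\end{Example}

\subsection{Asymptotics}

We use the order of Subsection~\ref{transfer}. All implied constants depend only on $k$.

\begin{Lemma}\label{lemma:bound}
For every curve, $W(\Gamma)=O(n)$.
\end{Lemma}
\begin{proof}
Outside the seam, $\Gamma$ consists of at most $k$ segments. Fix all choices in the seam cells, including the shortenings. Fix also which segments are cut, the marks of the uncut segments, and the marks of the first and last pieces of each cut segment. There are $O(1)$ possibilities.

Index the outer cells by their rows. For a cut segment, let $\nu(p,q)$ be the total contribution of the sets of cuts with first cut $p$ and last cut $q$. By the proof of Theorem~\ref{powers}(a), the prescribed shortenings restrict the positions of the cuts only through inequalities $q\le p'$. Here $q$ is the last cut of a segment and $p'$ is the first cut of the next cut segment. So $W(\Gamma)$ is a bounded linear combination of constants and of traces $\tr(\nu_1H_1\cdots\nu_lH_l)$ of $n\times n$ matrices, with $l\le k$. Each $H_d$ is either the all-ones matrix or the indicator matrix of $q\le p'$. It is enough to show that the columns of each $\nu_dH_d$ have bounded $\ell^1$-norm, that is,
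\[\sum_p\Big|\sum_{q\le e}\nu(p,q)\Big|=O(1)\quad\text{for all }e.\]

The probability of the prescribed mark of the first piece is a bounded function of $p$. For the last piece it is a bounded function of $q$ with at most one jump. So we may omit both factors. The inner sum then runs over all sets of further cuts in $(p,e]$. It vanishes unless $p$ is the last cell of its run with index at most $e$. In that case it equals $-2^{-r}$, where $r$ is the number of later runs that begin at or before $e$. The total is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}(b)]
Choose among the $2^{(k-1)n}$ inner choices uniformly at random. By \eqref{curves}, the number $2^{-kn}\mld(C_n^k)$ is the expectation of $\sgn\pi\prod W(\Gamma)$. If $\pi\ne\mathrm{id}$, there are at most $k-1$ curves, and the product is $O(n^{k-1})$ by Lemma~\ref{lemma:bound}.

Column by column, the lanes are permuted by a random walk on $S_k$. Its possible steps include the identity and all adjacent transpositions, so it is irreducible and aperiodic with uniform limit. Hence $\pi=\mathrm{id}$ with probability $1/k!+o(1)$. Moreover, with probability $1-o(1)$, each of the $k$ paths meets $n/k+o(n)$ outer cells, and visits the diagonal within any $\lceil\sqrt n\,\rceil$ consecutive columns. If this happens and $\pi=\mathrm{id}$, then Lemma~\ref{lemma:once} gives $W(\Gamma)=n/(4k)+o(n)$ for all $k$ curves. The exceptional choices contribute $o(n^k)$ by Lemma~\ref{lemma:bound}.
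\end{proof}

\subsection{The square of the cycle}

Let $k=2$. We now add all inner cells first, and then the outer cells $d_p=(p-1,p+1)$ in the order $p=1,\dots,n$. Suppose that $r$ inner cells are skipped. If $r\le1$, all outer cells form one run, and the terms cancel in pairs.

For $r\ge2$, the skipped cells divide $\ZZ/n$ into $r$ blocks. Over each block, one path passes through the cells $d_p$ and the other through the diagonal positions. The two paths change places between blocks. Number the blocks $B_1,\dots,B_r$ backwards, starting with the block that contains $n$, and let $l_1,\dots,l_r$ be their lengths. A given sequence of lengths occurs $l_1$ times.

If $r=2s$, there are two curves, which close up in $B_1$ and in $B_2$. By \eqref{W0} and Lemma~\ref{lemma:once}, their weights are
\begin{equation}\label{even}
2^{-s}-\frac12+\frac{l_3+l_5+\dots+l_{2s-1}}4\qquad\text{and}\qquad2^{-s}-\frac12+\frac{l_4+l_6+\dots+l_{2s}}4.
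\end{equation}

\begin{Lemma}\label{lemma:odd}
If $r=2s+1\ge3$, there is one curve. With $l=l_4+l_6+\dots+l_{2s}$, its weight is
\[2^{-2s-1}+(s-1)2^{-s-1}-\frac18-\frac l{16}.\]
\end{Lemma}
\begin{proof}
Put $A_i=B_{2s+3-2i}$ and $D_i=B_{2s+2-2i}$. Along the curve, the runs come in the cyclic order
\[A_1,\dots,A_s,\ B_1,\ D_1,\dots,D_s,\]
while their positions satisfy $A_1<D_1<\dots<A_s<D_s$. Only strings that span at least a period can be shortened, and both joined strings must contain a diagonal position. So a shortening can happen only at the last cell of $A_s$, at the last cell of $D_s$, or at $d_n$. We sort the terms by their first shortening. Those without any contribute $2^{-2s-1}-\frac12$.

\emph{First shortening at the end of $A_s$.} No $A_i$ may be cut, and both joined strings are singular with probability $\frac14$. After the shortening we have a curve that goes around once, with the $s$ runs $D_1,\dots,D_{s-1},D_s\cup B_1$, and closes up at $d_n$. Counting as in Lemma~\ref{lemma:once}, we get the contribution
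\[-\frac14\Big(2^{-s}-\frac12+\frac l4\Big).\]

\emph{First shortening at the end of $D_s$.} If no run $A_i$ is cut, or no run $D_j$ is cut, then one of the strings at $d_n$ is regular. Joining and skipping $d_n$ then give opposite terms. Otherwise let $A_i$ be the first cut run among the $A$'s, and $D_j$ the last cut run among the $D$'s. The shortening is allowed exactly when $j<i$, and no second one can follow. There are $s-i+j$ runs between $A_i$ and $D_j$. The contribution is
\[-\frac14\sum_{1\le j<i\le s}2^{-(s-i+j+1)}=-\frac14\big(1-(s+1)2^{-s}\big).\]

\emph{First shortening at $d_n$.} The run $B_1$ is uncut, and some other run is cut. Ignoring the length condition and the sign of the shortening, these terms add up to
\[\frac14\sum_{d\ge1}\binom{2s}d(-1)^d2^{1-d}=\frac12(4^{-s}-1).\]
The length condition fails exactly when the last cut run $A_i$ and the first cut run $D_j$ both exist and $j<i$. The contribution is therefore
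\[-\frac12(4^{-s}-1)+\frac14\sum_{1\le j<i\le s}2^{-(s+i-j)}=\frac12+(s-2)2^{-s-2}.\]
Adding the four contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}(c)]
Put $y=z/(1-z)$. In the generating function with respect to $n$, a block contributes $y$, and a block weighted by its length contributes $y(1+y)$. By \eqref{curves}, \eqref{even} and Lemma~\ref{lemma:odd}, the number $2^{-n}\mld(C_n^2)$ is the coefficient of $z^n$ in $(1+y)R(y)$, where
\begin{align*}
R(y)={}&\sum_{s\ge1}y^{2s}\Big(2^{-s}-\frac12+\frac{(s-1)(1+y)}4\Big)^2\\
&-\sum_{s\ge1}y^{2s+1}\Big(2^{-2s-1}+(s-1)2^{-s-1}-\frac18-\frac{(s-1)(1+y)}{16}\Big)\\
={}&\frac1{16}\Big(\frac{y^2}{(1-y)^3}-\frac{4y}{(1-y)^2}+\frac{11}{1-y}\Big)+\Big(\frac{y^2}{(2-y^2)^2}-\frac3{2-y^2}\Big)+\frac{y-3}{16}+\frac2{2+y}.
\end{align*}
The coefficient of $z^n$ in $(1+y)y^d/(1-\lambda y)^{d+1}$ is $\binom nd(1+\lambda)^{n-d}$. So the four summands in the last line give
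\[\frac{n^2-17n+88}{128}\,2^n,\qquad 2^{-n}\Big(\frac{n-6}8\,u_n-\frac n4\,u_{n-1}\Big),\qquad\frac{n-3}{16},\qquad2^{-n}.\]
Multiplying their sum by $2^n$ completes the proof.
\end{proof}

\end{document}
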